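\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbf{F}_{\omega^\omega}}
\newcommand{\wait}{\mathtt{wait}}
\newcommand{\chk}{\mathtt{check}}
\newcommand{\late}{\mathtt{late}}
\newcommand{\halt}{\mathtt{halt}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Cod}{\mathit{Cod}}
\newcommand{\Lr}{L_{\mathrm{reach}}}
\newcommand{\Ls}{L_{\mathrm{safe}}}
\newcommand{\WW}{\mathbin{\mathsf{W}}}
\newcommand{\XX}{\mathsf{X}}

\title{Timed Games with One-Clock Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
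\noindent
We study timed games in which both players choose delays, the controller may not win by stopping time, and the objective is given by a nondeterministic timed automaton with one clock. No bound is put on the memory or on the clocks of a strategy. The main result is that these games are decidable, and $\FF$-complete, when the automaton has reachability acceptance, whether it describes desired or undesired behaviours. This yields a timed temporal logic with punctual constraints whose synthesis problem is decidable although its controllers need unbounded memory. We also show that safety acceptance already makes the games undecidable.
\end{abstract}

\section{Introduction}

A timed game models a controller interacting with its environment in real time. Both players decide what to do and when to do it, and the controller has to guarantee a specification without stopping time~\cite{MPS95,AFHMS03}. When the specification is a deterministic timed automaton~\cite{AD94}, the region construction solves the game. Some very simple requirements are not of this kind. A controller that must answer every request after exactly one time unit has to remember when all the pending requests arrived, and no fixed number of clocks suffices for that. A violation is nevertheless easy to detect with nondeterminism and one clock: guess the request, and watch its deadline pass.

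For specifications that cannot be determinised, the known results are mostly negative. Synthesis is undecidable for nondeterministic timed automata~\cite{DM02}, for MTL~\cite{BBC06}, and for MITL~\cite{DGRR09}. Decidability has been recovered by fixing the clocks of the controller in advance~\cite{DM02,BBC06,CLP20}, by bounding the number of events per time unit~\cite{MNP07} or the duration of the game~\cite{JORW11}, or by asking that nondeterminism can be resolved on the fly~\cite{BHLST24}. Brihaye et al.~\cite{BEGHMS16} asked whether the bound on the controller's resources can be relaxed, and whether some meaningful restriction of the logic makes unrestricted synthesis decidable. All the candidates they examined turned out to be undecidable.

One-clock automata are the natural next candidate, since their universality over finite words is decidable~\cite{OW04}. Lasota, Lehaut, Parreaux and Pi\'orkowski~\cite{LLPP26} have recently shown that with B\"uchi acceptance they too give undecidable games, even if only one player chooses delays. For this reason they set aside the games in which both players do. There remains the question of weaker acceptance conditions, which are all that the requirement above needs.

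We answer this question for games in which both players choose delays, the arena has any number of clocks, and strategies are unrestricted. With reachability acceptance the games are decidable, whichever player wants the automaton to accept, and they are complete for the hyper-Ackermannian class $\FF$ (Theorem~\ref{thm:main}). With safety acceptance they are undecidable, again for either player (Theorem~\ref{thm:undec}). The first theorem gives a fragment of TPTL~\cite{AH94} with decidable synthesis (Theorem~\ref{thm:logic}), and so a positive answer to the second question of Brihaye et al. As far as we know, these are the first decidability results for time-divergent games whose winning strategies may have to store unboundedly many timestamps.

The difficulty lies in time divergence. Without it one could use standard methods for monotonic games~\cite{ABO08}. But divergence is a fairness condition, and a general B\"uchi condition is undecidable here even with one player~\cite{LW08}. Parys and Walukiewicz~\cite{PW12}, extending work of Ouaknine and Worrell~\cite{OW06}, overcame this obstacle for the emptiness problem of alternating one-clock automata. They approximate the set of configurations that have a non-Zeno run, and they let one approximation step cover a whole block of actions, however long, between two moments at which time visibly advances. Such a block only relabels the word describing a configuration and extends it at one end, so its effect has a finite description. A well-quasi-order makes the approximations stabilise.

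Our proof takes this idea to games. In~\cite{PW12} a step is computed by listing descriptions of the reachable configurations, and an infinite block is simply a failure. In a game, reachability is not enough, and an infinite block can be won by either player. We take a whole time unit as a block, and show that it decomposes into a sequence of finite co-B\"uchi games. A finite automaton can then recognise the positions from which the unit is won.

Several other ingredients are borrowed. The encoding of clock values by words comes from~\cite{AJ98,OW04}. For one player, finite-state descriptions of a whole cycle of such a word were used by Lazi\'c, Ouaknine and Worrell~\cite{LOW16}, who proved that satisfiability of Safety MTL is Ackermann-complete. Computing winning sets along a word is familiar from pushdown games~\cite{Ser03}. Our lower bounds use the usual representation of channels by timed words~\cite{LW08,OW07}, and let one player contest a step of the other, as in~\cite{BBC06,BEGHMS16}.

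\medskip
After the preliminaries, Section~\ref{sec:dec} gives the decision procedure. Section~\ref{sec:logic} applies it to logic. Section~\ref{sec:undec} proves the undecidability result and the complexity lower bound, which share one construction.

\section{Preliminaries}

A \emph{timed word} over a finite alphabet $\Sigma$ is a finite or infinite sequence $(a_1,t_1)(a_2,t_2)\dots$ with $a_i\in\Sigma$ and real times $0\le t_1\le t_2\le\cdots$. An infinite word is \emph{non-Zeno} if its times are unbounded. A \emph{guard} is a boolean combination of comparisons of a clock with a natural number.

An \emph{arena} $\Gg$ is a deterministic timed automaton over an alphabet $\Sigma$ partitioned into actions of Eve (the controller) and actions of Adam (the environment). It has a finite set $L$ of locations, an initial location $\ell_0$, a finite set $X$ of clocks, and finitely many edges $(\ell,a,\theta,R,\ell')$, where $\theta$ is a guard and $R\subseteq X$. Edges with the same $\ell$ and $a$ have disjoint guards. Action $a$ is \emph{enabled} if it labels an edge from the current location whose guard holds. Performing it leads to the target of this edge and resets the clocks in $R$. An additional action $\wait\notin\Sigma$ belongs to both players, is always enabled, and has no effect. Locations have no invariants; deadlines are expressed in the objective.

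A \emph{move} $(t,a)$ consists of a delay $t\ge0$ and an action that is enabled after this delay. A \emph{play} starts in $\ell_0$ with all clocks equal to $0$, and has infinitely many rounds. In each round Eve proposes a move $(t,a)$ with an action of hers. Then Adam does one of two things:
\begin{itemize}
\item he \emph{accepts}, and $(t,a)$ is executed; or
\item he \emph{interrupts} with a move $(t',b)$, where $t'\le t$ and $b$ is an action of his, and this move is executed instead.
\end{itemize}
The \emph{word} of the play lists the executed actions other than $\wait$, with their absolute times. It may be finite. The play is \emph{divergent} if the executed delays have infinite sum, and \emph{convergent} otherwise. Eve is \emph{blameless} if Adam accepts only finitely often.

\begin{defi}[Winning]
An \emph{objective} is a set of timed words. Eve wins a divergent play if its word is in the objective, and a convergent play if she is blameless. Adam wins all other plays. A player \emph{wins the game} if he or she has a strategy, that is, a function from histories to choices, that wins all plays consistent with it.
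\end{defi}

This treatment of convergent plays is due to de Alfaro et al.~\cite{AFHMS03}. In their presentation the players choose simultaneously and the shorter delay is executed. Since a strategy of Eve has to succeed against every choice of Adam, she may as well announce her move first.

A \emph{one-clock automaton} $\Aa$ has a finite set $Q$ of control states, an initial state $q_0$, final states $F\subseteq Q$, and a clock $x\notin X$, initially $0$. A transition reads a letter of $\Sigma$, tests a guard on $x$, and may reset $x$. There may be several applicable transitions, or none. We consider two languages of finite and infinite words:
\begin{itemize}
\item $\Lr(\Aa)$ contains the words with a finite prefix on which some run ends in $F$;
\item $\Ls(\Aa)$ contains the words that some run reads entirely.
\end{itemize}
These classes are not closed under complement, so each language gives two problems: the objective may be the language or its complement.

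\begin{exa}\label{ex:grant}
Let Adam have the action $\mathit{req}$ and Eve the action $\mathit{grant}$, both always enabled. Let $\Aa$ reset its clock on a guessed request, block on a grant with $x=1$, and go to a final state on any letter with $x>1$. Eve wins the complement of $\Lr(\Aa)$ by keeping a queue of deadlines. Now give Adam an action $\mathit{abort}$, and let $\Aa$ also accept when a grant comes at most one unit after an abort. After a request and an abort, Eve can keep $\Aa$ from accepting only by stopping time. She is then not blameless, so she loses the game.
\end{exa}

\section{Decidability for reachability acceptance}\label{sec:dec}

\begin{thm}\label{thm:main}
Given an arena $\Gg$ and a one-clock automaton $\Aa$, it is decidable whether Eve wins with the objective $\Lr(\Aa)$, and whether she wins with its complement. Both problems are $\FF$-complete.
\end{thm}

We refer to~\cite{Sch16} for the class $\FF$. The lower bound is proved in Section~\ref{sec:undec}. Here we give the algorithm.

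Fix $\Gg$ and $\Aa$. We may assume that every final state has an unguarded loop on every letter, as this does not change $\Lr(\Aa)$. A \emph{state} of the game is a tuple $s=(\tau,\ell,\nu,P)$, where $\tau$ is the elapsed time, $\ell$ is a location, $\nu$ is a valuation of $X$, and $P$ is a finite set of \emph{tokens} $(q,v)\in Q\times\mathbb{R}_{\ge0}$. Tokens record all the runs of $\Aa$. A move $(t,a)$ adds $t$ to $\tau$, to the clocks and to the values of the tokens. If $a\ne\wait$, it then performs $a$ in the arena and replaces $P$ by the set of all $a$-successors of its elements. The initial state is $s_0=(0,\ell_0,\vec 0,\{(q_0,0)\})$.

A state is \emph{final} if it has a token with control state in $F$. Successors of final states are final, and the word of a play is in $\Lr(\Aa)$ iff the play meets a final state. A state is \emph{integral} if $\tau\in\NN$. We write $s\subseteq s'$ if $s$ is obtained from $s'$ by removing tokens. The terms \emph{downward closed} and \emph{upward closed} refer to this order.

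We first cut the game into games lasting one time unit, and represent these by games on words. Then we describe the decision procedure. The main technical lemma is proved last.

\subsection{Games of one time unit}

Let $s$ be an integral state with time $n$, and let $Z$ be a set of integral states. In the \emph{unit game} from $s$ with target $Z$, Eve may not propose a delay leading beyond time $n+1$. The play stops as soon as a round ends at time $n+1$, and then Eve wins if the state is in $Z$. She wins a play that never stops if she is blameless. Let $\pre(Z)$ be the set of integral states from which she wins this game.

Let $C$ be a set of reals with finitely many points in each bounded interval. A strategy of Eve \emph{pauses at $C$} if at time $\tau$ it never proposes a delay $t$ such that the open interval $(\tau,\tau+t)$ meets $C$.

\begin{lem}\label{lem:pause}
If Eve wins a game with some objective, or a unit game, then she wins it with a strategy that pauses at $C$.
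\end{lem}
\begin{proof}
Eve maintains an imaginary play consistent with a winning strategy. Suppose that this strategy proposes an action for the absolute time $T$, and that the real time is $\tau$. If $(\tau,T)$ meets $C$, she proposes to wait until the first such point. Otherwise she proposes the action for time $T$. When Adam accepts an inserted wait, the imaginary play does not change. Every other outcome of the round is a legal answer to the imaginary proposal, and she records it as such.

Each imaginary round is completed after finitely many real ones. So the two plays have the same word and the same duration, and in a unit game they stop together, in the same state. Accepted inserted waits end at distinct points of $C$, so a convergent play has finitely many of them. Hence in a convergent play Eve is blameless if she is so in the imaginary one.
\end{proof}

\begin{lem}\label{lem:mono}
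The operation $\pre$ is monotone. It maps downward closed sets to downward closed sets, and upward closed sets to upward closed sets.
\end{lem}
\begin{proof}
Monotonicity is clear. The available moves do not depend on tokens, and the same moves executed from $s\subseteq s'$ lead to states ordered in the same way. So for a downward closed target a strategy winning from $s'$ also wins from $s$. The converse holds for an upward closed target.
\end{proof}

Let $Y_0$ be the set of final integral states, and $Z_0$ the set of the other integral states. Put
\[
  Z_{i+1}=Z_0\cap\pre(Z_i),\qquad Y_{i+1}=Y_0\cup\pre(Y_i).
\]
By Lemma~\ref{lem:mono}, the sets $Z_i$ are downward closed and decrease, while the sets $Y_i$ are upward closed and increase.

\begin{lem}\label{lem:fix}
If $Z_{n+1}=Z_n$, then Eve wins with the complement of $\Lr(\Aa)$ iff $s_0\in Z_n$. If $Y_{n+1}=Y_n$, then she wins with $\Lr(\Aa)$ iff $s_0\in Y_n$.
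\end{lem}
\begin{proof}
Suppose $s_0\in Z_n$. Since $Z_n\subseteq\pre(Z_n)$, Eve can play and win one unit game with target $Z_n$ after another. If one of them never stops, the play is convergent and she is blameless. Otherwise the play is divergent and meets non-final states infinitely often, so it meets no final state.

Conversely, take a winning strategy that pauses at $\NN$. Let $U$ consist of $s_0$ and of all states in which a play consistent with this strategy first arrives at some integer time. No state of $U$ is final, for otherwise Adam would win by accepting all later proposals. From a state of $U$, the continuation of the strategy wins the unit game with target $U$, because a play that never stops is convergent. Thus $U\subseteq Z_0\cap\pre(U)$, and $U\subseteq Z_i$ for all $i$ by induction.

For the second statement, Eve wins from a final state by always proposing $(1,\wait)$: if Adam accepts infinitely often, time diverges. By induction on $i$ she wins from every state of $Y_i$, since from $\pre(Y_{i-1})$ she can begin with the unit game with target $Y_{i-1}$.

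Finally, let $s_0\notin Y_n$, and take any strategy that pauses at $\NN$. As $s_0\notin\pre(Y_n)$, the strategy does not win the unit game with target $Y_n$. So some play consistent with it either stays within the first unit with Eve not blameless, or reaches an integral state outside $Y_n$. In the first case she loses. In the second case we repeat the argument from that state. If the second case occurs forever, we obtain a divergent play without final states. So the strategy is not winning, and by Lemma~\ref{lem:pause} no strategy is.
\end{proof}

\subsection{An abstract game}

Let $M$ be the largest constant in $\Gg$ and $\Aa$. The set $\Reg$ of \emph{regions} consists of
\[
  \{0\},\ (0,1),\ \{1\},\ \dots,\ \{M\},\ (M,\infty).
\]
We write $r^+$ for the region after $r$ in this list, with $(M,\infty)^+=(M,\infty)$. A \emph{letter} is a subset of $((X\uplus Q)\times\Reg)\cup\{\#\}$, and $\Lambda$ is the set of letters. The symbol $\#$ will mark the fractional part of the elapsed time. The letter $\lambda^+$ is obtained from $\lambda$ by replacing each region $r$ with $r^+$.

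\begin{defi}
A \emph{grid} for a state $s=(\tau,\ell,\nu,P)$ is a set of reals $0=d_0<d_1<\dots<d_k<1$ that contains the fractional parts of $\tau$ and of the values of all clocks and tokens. It determines a \emph{code} $(\ell,\lambda_0\dots\lambda_k)$ of $s$. Here $\lambda_i$ contains $(y,r)$ if the clock $y$, or a token with control state $y$, has a value in $r$ with fractional part $d_i$. It contains $\#$ if $d_i$ is the fractional part of $\tau$.
\end{defi}

Letters may be empty, so a state has many codes. We treat codes as words over $L\cup\Lambda$. Let $\Cod$ be the set of codes of integral states. It is a regular language, described by the following conditions: $\#$ occurs in $\lambda_0$ and nowhere else; each clock occurs exactly once; $\lambda_0$ mentions no bounded open interval; and the other letters mention no one-point region.

A set $Z$ of integral states is \emph{regular} if there is a regular language $\widehat Z\subseteq\Cod$ such that, for every integral state $s$ and every code $c$ of $s$, we have $s\in Z$ iff $c\in\widehat Z$. We represent $Z$ by a deterministic finite automaton for $\widehat Z$. The sets $Z_0$ and $Y_0$ are regular. Regular sets are effectively closed under boolean operations, and their equality is decidable.

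Given a grid, put $\delta=1-d_k$. A delay $t$ is \emph{short} if $t\le\delta$. Its \emph{kind} is $0$ if $t=0$, it is $1$ if $0<t<\delta$, and it is $2$ if $t=\delta$. After a move with a short delay we update the grid by adding $t$ to all its points modulo $1$, and inserting $0$.

\begin{lem}\label{lem:moves}
A short delay of kind $0$, $1$ or $2$ changes the word $\lambda_0w$ of a code into, respectively,
\[
  \lambda_0w,\qquad \emptyset\,\lambda_0^+w,\qquad \mu^+w'\ \text{ where }\ \lambda_0^+w=w'\mu \text{ and } \mu\in\Lambda .
\]
An action $a$ changes a code $(\ell,\mu_0\mu_1\dots\mu_m)$ into
\[
  \bigl(\ell',\ (f(\mu_0)\cup\gamma)\,f(\mu_1)\dots f(\mu_m)\bigr).
\]
Whether $a$ is enabled, the location $\ell'$, the map $f\colon\Lambda\to\Lambda$ and the letter $\gamma$ can all be computed from $a$, $\ell$ and $S=\mu_0\cup\dots\cup\mu_m$. The action leaves $\#$ in its place.
\end{lem}
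\begin{proof}
During a short delay, the values at $d_0$ leave the integers as soon as time passes. The values at $d_k$ reach the integers exactly when $t=\delta$. No other value changes its region.

For $a=\wait$, take the identity for $f$, and $\gamma=\emptyset$. Otherwise $S$ gives the regions of the clocks, and hence the edge of the arena, if any. Let $R$ be its set of reset clocks. The letter $f(\lambda)$ keeps $\#$ and the pairs for clocks outside $R$. It also contains $(q',r)$ whenever $(q,r)\in\lambda$ and $\Aa$ has a non-resetting $a$-transition from $q$ to $q'$ whose guard holds on $r$. The letter $\gamma$ contains $(y,\{0\})$ for $y\in R$, and $(q',\{0\})$ whenever a resetting $a$-transition to $q'$ applies to some pair in $S$.
\end{proof}

The \emph{code game} with target $\widehat Z$ is played on codes according to this lemma. Eve proposes a pair $(j,a)$ of a kind and an action of hers that is enabled after a delay of this kind. Adam accepts, or interrupts with such a pair $(j',b)$ of his, where $j'\le j$. The play stops after a move of kind $2$ that brings $\#$ to the first letter, and then Eve wins if the code is in $\widehat Z$. She wins an infinite play if she is blameless.

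\begin{lem}\label{lem:abstract}
Let $Z$ be regular, and let $c$ be a code of an integral state $s$. Then $s\in\pre(Z)$ iff Eve wins the code game from $c$ with target $\widehat Z$.
\end{lem}
\begin{proof}
Let $n$ be the time of $s$, let $D$ be the grid giving $c$, and put $C=\{n+1-d : d\in D\}$. Note that $n+1\in C$. Consider a play with short delays. An original grid point $d$ first reaches $1$ at time $n+1-d$, and does so again only after time $n+1$. A point inserted during the play does not reach $1$ before time $n+1$. So at any time $\tau<n+1$, the number $\tau+\delta$ is the least element of $C$ above $\tau$. Thus a strategy in the unit game pauses at $C$ iff it proposes only short delays. By Lemma~\ref{lem:pause} we may restrict Eve to short delays, and then those of Adam are short as well.

Delays of all three kinds always exist. If Eve proposes a delay $t$ of kind $j$, then the delays $t'\le t$ have exactly the kinds $j'\le j$. By Lemma~\ref{lem:moves}, the kind determines the enabled actions and the resulting codes. Time $n+1$ is reached exactly when the code game stops. Hence a strategy for either game can be used in the other, by maintaining a parallel play with the same codes in which Adam accepts in the same rounds. The two plays have the same winner.
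\end{proof}

\subsection{The decision procedure}

We compute the sets $Z_i$, or $Y_i$, until two consecutive ones are equal, and then apply Lemma~\ref{lem:fix}. Each step is effective by the following lemma, proved in the next subsection.

\begin{lem}\label{lem:pre}
If $Z$ is regular, then so is $\pre(Z)$. An automaton for it can be computed in time elementary in the sizes of $\Gg$, $\Aa$ and the automaton for $Z$.
\end{lem}

Termination is the easier part. Call a sequence of words \emph{bad} if none of its words is a subsequence of a later one.

\begin{lem}\label{lem:bad}
Let $U_0\supseteq U_1\supseteq\cdots$ be downward closed regular sets. Every sequence $c_0,c_1,\dots$ with $c_i\in\widehat U_i\setminus\widehat U_{i+1}$ is bad.
\end{lem}
\begin{proof}
Suppose that $i<j$ and that $c_i$ is obtained by deleting symbols from $c_j$. Both words contain exactly one location, one $\#$, and one occurrence of each clock. So the deleted symbols are letters other than $\lambda_0$, and they mention only tokens. Take $s\in U_j$ with code $c_j$. Remove the grid points of the deleted letters, together with their tokens. This gives a state $s'\subseteq s$ with code $c_i$. Then $s'\in U_j\subseteq U_{i+1}$, contrary to the choice of $c_i$.
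\end{proof}

The lemma applies to the sets $Z_i$ and to the complements of the sets $Y_i$. Bad sequences over a finite alphabet are finite~\cite{Hig52}, so both computations terminate. This proves decidability.

For the upper bound we use the length function theorem for Higman's lemma~\cite{SS11} in the following form (see also~\cite{Sch16}). For every elementary function $e$ there is a primitive recursive function $r$ with this property: a bad sequence over $p$ symbols whose $i$-th word has length at most $e^{i}(N)$ has at most $F_{\omega^\omega}(r(p+N))$ elements. Here $e^i$ is the $i$-th iterate of $e$.

By Lemma~\ref{lem:pre}, each step increases the size of our automaton by a fixed elementary function. A shortest word $c_i$ as in Lemma~\ref{lem:bad} is no longer than the product of the sizes of two consecutive automata. So the theorem applies with a fixed $e$, and with $p$ and $N$ elementary in the input. It bounds the number of steps. The running time is primitive recursive in this bound and in the size of the input, which places both problems in $\FF$~\cite{Sch16}.

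\subsection{Computing $\pre(Z)$}

It remains to prove Lemma~\ref{lem:pre}. By Lemma~\ref{lem:abstract}, we have to recognise the codes from which Eve wins the code game. We let maps $g\colon\Lambda\to\Lambda$ act on words letter by letter.

Consider a play that starts from a code in $\Cod$ with word $\lambda_0v$. Until it stops, its position has the form
\begin{equation}\label{eq:shape}
  (\ell,\ u\,g(v')),
\end{equation}
where $v'$ is a prefix of $v$, the word $u$ is nonempty, and $\#$ occurs only in the last letter of $u$. Initially $u=\lambda_0$, $v'=v$, and $g$ is the identity. To see that the form is preserved, write $u^\circ$ for $u$ with ${}^+$ applied to its first letter, and use Lemma~\ref{lem:moves}:
\begin{itemize}
\item a delay of kind $0$ changes nothing;
\item a delay of kind $1$ replaces $u$ by $\emptyset\,u^\circ$;
\item if $v'=v''\mu$, a delay of kind $2$ replaces $u$ by $g(\mu)^+u^\circ$, and $v'$ by $v''$;
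\item an action applies $f$ to $u$, adds $\gamma$ to the first letter, and replaces $g$ by $f\circ g$.
\end{itemize}
A move of kind $2$ stops the play exactly when $v'$ is empty.

Form~\eqref{eq:shape} is the counterpart of the compressed configurations of~\cite{PW12}. There are finitely many maps $g$, but $u$ can be arbitrarily long. We replace it with a bounded piece of information.

Take a morphism $h$ from $\Lambda^*$ to a finite monoid such that $h(w)$ determines the set of letters of $w$ and the set $\{\ell : (\ell,w)\in\widehat Z\}$. The product of the transition monoid of the automaton for $\widehat Z$ with $(\mathcal P(\Lambda),\cup)$ will do. The \emph{profile} of $w$ is the function
\[
  [w]\colon\ g\mapsto h(g(w)),\qquad g\colon\Lambda\to\Lambda .
\]
The \emph{summary} of a one-letter word is this letter. The summary of a longer word $\lambda w\lambda'$ is $(\lambda,[w],\lambda')$. The \emph{type} of position~\eqref{eq:shape} is the triple consisting of $\ell$, the summary of $u$, and $g$. The set $B$ of all such triples is finite and has elementary size.

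\begin{lem}\label{lem:types}
Let position~\eqref{eq:shape} have type $b$, and consider a pair $(j,a)$.
\begin{enumerate}
\item If $v'=v''\mu$, then from $b$, $\mu$ and the set of letters of $v''$ one can compute whether the move is available, and the type after it.
\item If $v'$ is empty, the same can be computed from $b$ for $j\in\{0,1\}$. For $j=2$ one can compute whether the move is available and whether its result is in $\widehat Z$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $[ww'](g)=[w](g)\cdot[w'](g)$ and $[f(w)](g)=[w](g\circ f)$. So the summary of a word determines the summaries of the words obtained from it by changing the first letter, by prefixing a letter, or by applying a map. It also determines the set of letters of the word.

For a move that does not stop the play, the given data therefore determine the summary of $u$ after the delay, and the union $S$ of all letters of the position at that moment. Lemma~\ref{lem:moves} then gives availability, $\ell'$, $f$ and $\gamma$, and with them the new type.

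For the last move, the delay turns $u=\lambda w\lambda'$ into $(\lambda')^+\lambda^+w$, and a one-letter word $\lambda$ into $\lambda^{++}$. Again $S$ is known. The resulting word consists of at most two known letters, followed in the first case by $f(w)$. So its image under $h$ is known.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
Lemma~\ref{lem:types} defines a game on pairs $(b,v')\in B\times\Lambda^*$. Some pairs come from no code; if $S$ does not give exactly one region to each clock, we let only $\wait$ be enabled. Plays of the code game correspond move by move to plays of this game, with the same winner. Let $W(v')\subseteq B$ be the set of types $b$ such that Eve wins from $(b,v')$.

The set $W(\varepsilon)$ is the winning region of a finite game on $B$. In this game a move of kind $2$ ends the play with a known winner, and infinite plays are decided by blamelessness. Blamelessness is a co-B\"uchi condition, so the region is computable in time polynomial in the size of the game.

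Now let $v'=v''\mu$. The second component stays $v'$ until a move of kind $2$ is executed, and then it becomes $v''$. Blamelessness does not depend on a finite prefix of the play. So Eve wins from $(b,v')$ iff she can force one of two outcomes:
\begin{itemize}
\item no move of kind $2$ is ever executed, and she is blameless; or
\item the first such move leads to a type in $W(v'')$.
\end{itemize}
This is again a finite co-B\"uchi game on $B$. By Lemma~\ref{lem:types}, it is determined by $W(v'')$, the set of letters of $v''$, and $\mu$.

Thus a deterministic automaton with states in $\mathcal P(B)\times\mathcal P(\Lambda)$ can compute $W(v)$ while reading $v$ from left to right. Eve wins from a code $(\ell,\lambda_0v)\in\Cod$ iff $(\ell,\lambda_0,\mathrm{id})\in W(v)$. So these codes form a regular language, and by Lemma~\ref{lem:abstract} this language represents $\pre(Z)$. All the constructions take elementary time.
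\end{proof}

\section{Response TPTL}\label{sec:logic}

We now describe a fragment of TPTL~\cite{AH94} with one clock variable $x$ to which Theorem~\ref{thm:main} applies. A \emph{test} $\pi$ is a boolean combination of letters of $\Sigma$ and comparisons $x\sim c$. \emph{Reset-free} formulas $\alpha$ and \emph{response} formulas $\varphi$ are given by
\begin{align*}
  \alpha &::= \pi \mid \alpha\wedge\alpha \mid \alpha\vee\alpha \mid \XX\alpha \mid \alpha\WW\alpha,\\
  \varphi &::= \alpha \mid \varphi\wedge\varphi \mid \pi\vee\varphi \mid \XX\varphi \mid \varphi\WW\pi \mid x.\varphi .
\end{align*}
A formula is evaluated in an infinite non-Zeno word $(a_1,t_1)(a_2,t_2)\dots$, at a position $i$, given the time $v$ of the last reset:
\begin{center}
\begin{tabular}{ll}
$i,v\models a$ & if $a_i=a$,\\
$i,v\models x\sim c$ & if $t_i-v\sim c$,\\
$i,v\models x.\varphi$ & if $i,t_i\models\varphi$,\\
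$i,v\models\XX\varphi$ & if $i+1,v\models\varphi$,\\
$i,v\models\varphi\WW\psi$ & if for all $j\ge i$, either $j,v\models\varphi$, or $k,v\models\psi$ for some $k\in[i,j]$.
\end{tabular}
\end{center}
The word satisfies $\varphi$ if $1,0\models\varphi$. We write $G\varphi$ for $\varphi\WW\mathit{false}$. As words are non-Zeno, a bounded eventuality $F(x\le c\wedge\alpha)$ can be written as $(x\le c)\WW(x\le c\wedge\alpha)$. So the first requirement of Example~\ref{ex:grant} is the response formula
\[
  G\bigl(\mathit{req}\to x.F(x=1\wedge\mathit{grant})\bigr).
\]

An instance of the \emph{synthesis problem} consists of a formula $\varphi$ and an arena in which some action of Adam from $\Sigma$ is always enabled. The objective contains the words that satisfy $\varphi$, and all finite words. The assumption on the arena prevents Eve from hiding a missed deadline by keeping silent.

\begin{thm}\label{thm:logic}
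The synthesis problem for response formulas is decidable and $\FF$-complete.
\end{thm}
\begin{proof}
By induction we build an automaton $\Aa_\varphi$ with the following property. When started before position $i$, with its clock last reset at time $v$, it can reach a final state iff $i,v\not\models\varphi$. Final states loop on all letters.

A reset-free formula is a syntactically safe LTL formula over the finite alphabet $\Sigma\times\Reg$. So one can construct a finite automaton that accepts some prefix of an infinite word iff the word violates the formula~\cite{KV01}. We read it as a timed automaton that tests $x$ and never resets it. In the other cases we add a fresh, non-final initial state with the transitions listed below. An \emph{initial transition} is one that leaves the old initial state.
\begin{itemize}
\item For $\varphi\wedge\psi$: copies of the initial transitions of $\Aa_\varphi$ and $\Aa_\psi$.
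\item For $\pi\vee\varphi$: copies of the initial transitions of $\Aa_\varphi$, restricted to the letters and clock values that violate $\pi$.
\item For $\varphi\WW\pi$: the same, and a non-resetting loop on the letters and clock values that violate $\pi$.
\item For $\XX\varphi$: an unguarded, non-resetting transition on every letter to the initial state of $\Aa_\varphi$.
\item For $x.\varphi$: an unguarded, resetting copy of each initial transition of $\Aa_\varphi$ whose guard holds for $x=0$.
\end{itemize}
Each clause is the negation of the corresponding clause of the semantics. For instance, $\varphi\WW\pi$ fails at $i$ iff $\varphi$ fails at some $j\ge i$ and $\pi$ fails throughout $[i,j]$.

Now let $\Aa$ be any automaton such that an infinite non-Zeno word is in $\Lr(\Aa)$ iff it violates $\varphi$. A strategy that wins with the complement of $\Lr(\Aa)$ clearly solves the synthesis problem. Conversely, suppose that a strategy allows a final state to be reached. From then on Adam can alternate between accepting and interrupting, with delay $0$, by his always enabled action. Eve is not blameless, and if time diverges the word is infinite and violates $\varphi$. So the two objectives have the same winning strategies, and the upper bound follows from Theorem~\ref{thm:main}. The lower bound is proved at the end of Section~\ref{sec:undec}.
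\end{proof}

\subsection{Relation with other logics}

Up to the choice of basic operators, response formulas are part of the positive TPTL of~\cite{PW12}. They express bounded response, exact delays, minimal separation, and nested triggers. They can also offer a choice of responses to one trigger, as in
\[
  G\bigl(a\to x.(F(x=1\wedge b)\vee F(x=2\wedge c))\bigr).
\]
The formula $x.F(b\wedge F(c\wedge x\le2))$, which has no equivalent in pointwise MTL~\cite{BCM05}, becomes a response formula after adding the redundant test $x\le2$ to $b$.

What the grammar excludes is a disjunction of two obligations that count time from different moments. Without the restrictions on $\vee$ and $\WW$ the logic would contain Safety MTL, whose synthesis problem is undecidable in the closely related games of~\cite{BBC06,BEGHMS16}. Those papers, together with~\cite{DGRR09}, show that forbidding punctual constraints does not restore decidability. Theorem~\ref{thm:logic} shows that restricting disjunction does.

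\section{Undecidability for safety acceptance}\label{sec:undec}

With one player, safety acceptance causes no difficulty. One can decide whether some non-Zeno word is in $\Ls(\Aa)$~\cite{AD94}, and whether some non-Zeno word is outside it~\cite{PW12}. A second player changes this.

\begin{thm}\label{thm:undec}
Given an arena and a one-clock automaton $\Aa$, it is undecidable whether Eve wins with the objective $\Ls(\Aa)$, and it is undecidable whether she wins with its complement. This holds for arenas with one clock, and with constants $0$ and $1$ only.
\end{thm}

Safety is the case in which every infinite run is accepting. So the theorem extends to weak, B\"uchi, co-B\"uchi and parity acceptance, if a run on a finite word is judged by repeating its last control state forever.

We first recall some facts about lossy channel systems. Then we encode these systems into games, which proves the theorem and also the two remaining lower bounds.

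\subsection*{Lossy channel systems}

A \emph{lossy channel system} has finitely many control states, among them an initial one $p_0$, and a FIFO channel over a finite set of messages. The channel is initially empty. An instruction $(p,!m,p')$ writes $m$ at its tail, and an instruction $(p,?m,p')$ reads $m$ from its head. Between instructions any messages may disappear. A run is infinite if it executes infinitely many instructions.

\begin{thm}[Chambart and Schnoebelen~\cite{CS08}; see also~\cite{Sch16}]\label{thm:cs}
Deciding whether a lossy channel system can reach a given control state $p_f$ is $\FF$-hard.
\end{thm}

A \emph{lossy counter machine} has increments, decrements and zero tests, and its counters may decrease arbitrarily between instructions.

\begin{thm}[Mayr~\cite{May03}]\label{thm:mayr}
It is undecidable whether a lossy counter machine has an infinite run from some configuration.
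\end{thm}

We need a version of this for channels, and include the standard translation. Call a channel system \emph{loading} if all instructions from $p_0$ are writes, and no instruction leads to $p_0$ from another state.

\begin{lem}\label{lem:loading}
It is undecidable whether a loading lossy channel system has an infinite run that leaves $p_0$.
\end{lem}
\begin{proof}
Given a lossy counter machine, we use a message $\$$ and messages $(i,b)$, where $i$ is a counter and $b\in\{0,1\}$ is a colour. In $p_0$ the system writes any number of messages $(i,0)$. Then it writes $\$$ and enters an arbitrary state of the machine, with current colour $0$.

An instruction of the machine is simulated by a \emph{pass}. In colour $b$, the system repeatedly reads some $(i,b)$ and writes $(i,1-b)$. It ends the pass by reading $\$$, writing $\$$, and switching colour. To increment counter $i$ it writes one additional $(i,1-b)$. To decrement it, it reads exactly one $(i,b)$ without rewriting it. To test it for zero, it reads no $(i,b)$.

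When $\$$ is read, all messages of the old colour have been read or lost. So a completed pass performs a lossy step of the machine, and every lossy step can be performed in this way. A pass cannot go on forever, even if $\$$ is lost, because it consumes messages of colour $b$ and creates none. Hence an infinite run leaving $p_0$ exists iff the machine has an infinite run from some configuration.
\end{proof}

\subsection*{Encoding channel systems into games}

Fix a lossy channel system, possibly with a distinguished state $p_f$. We describe an arena for two roles, Prover and Checker. Eve may take either role, and Adam takes the other.

The arena has one clock $y$. It has a sink location without outgoing edges. Every other location records a control state and, if the last instruction was a read, the message that was read.
\begin{itemize}
\item Prover's actions are the instructions, which update the location in the obvious way, and an action $\halt$, which leads from $p_f$ to the sink. All of them have guard $0<y\le1$ and reset $y$.
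\item Checker has an action $\chk_m$ with guard $y=0$, available when the last instruction was a read of $m$. Checker also has an action $\late$ with guard $y>1$, available everywhere outside the sink. Both lead to the sink.
\end{itemize}
Actions of the two roles are never enabled at the same time.

A \emph{plan} is a timed word of Prover's actions that can be executed in the arena, and that is either infinite and non-Zeno, or ends with $\halt$. A read of $m$ at time $t$ is \emph{justified} if $m$ was written at time $t-1$.

\begin{lem}\label{lem:plans}
If all reads of a plan are justified, then its instructions form a run of the channel system. Conversely, every infinite run, and every run to $p_f$ followed by $\halt$, can be timed so as to give a plan with all reads justified. In doing so, any finite initial block of writes can be placed before time $1$.
\end{lem}
\begin{proof}
Times in a plan increase strictly. So sending a read to the write that justifies it is an injective, order-preserving map. We obtain a run by losing every other message as soon as it is written.

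Conversely, call a message of a run \emph{pending} if it has been written and is still to be read. We choose the times one by one, keeping the age of every pending message below $1$. A read is placed one unit after the write of its message. This message is the oldest pending one, so the delay lies in $(0,1]$ and the invariant is kept. Any other action gets a sufficiently small positive delay. After the initial block, we give it delay $1$ whenever nothing is pending.

Suppose that the run is infinite. If it has finitely many reads, almost all delays equal $1$. Otherwise, after every point some message is written and later read, which takes one time unit. In both cases the word is non-Zeno.
\end{proof}

Let $V$ be a set of timed words that contains no word of the arena ending with $\late$. Prover aims at $V$. Thus the objective is $V$ when Eve is Prover, and its complement when she is Checker. A plan $w$ is \emph{sound} if
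\begin{enumerate}
\item $w\in V$, and
\item $u\,(\chk_m,t)\in V$ for every prefix $u$ of $w$ that ends with a read of $m$ at time $t$.
\end{enumerate}

\begin{lem}\label{lem:roles}
For either assignment of roles, Prover wins the game if there is a sound plan, and Checker wins it otherwise.
\end{lem}
\begin{proof}
Each of the four strategies below wins all convergent plays. Indeed, in a bounded amount of time, a strategy given for Eve has only finitely many proposals accepted, and a strategy given for Adam interrupts only finitely often. So we only examine divergent plays.

Let $w$ be a sound plan. If Eve is Prover, she proposes the next action of $w$ for its planned time, and repeats this whenever Adam interrupts with $\wait$. In the sink she proposes $(1,\wait)$. If Adam is Prover, he interrupts with the next action of $w$ whenever Eve's proposal reaches or passes its planned time. Otherwise, and in the sink, he accepts. In both cases $y$ never exceeds $1$ outside the sink. So the word of a divergent play is $w$, or a prefix of $w$ followed at once by a check. It belongs to $V$.

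Suppose that there is no sound plan. At the start of a round, if Checker has an enabled action that would produce a word outside $V$, Checker plays it with delay $0$. Otherwise Checker is passive: Eve proposes $(1,\wait)$, and Adam accepts. When Eve proposes such an action, Adam can interrupt only with $(0,\wait)$, and then she proposes it again. So in a divergent play the action is executed, and the word is outside $V$.

It remains to consider a divergent play in which Checker is always passive. No round starts outside the sink with $y>1$, so the word is a plan. It satisfies the second condition of soundness, because Checker could have acted in the round after each read. Therefore it violates the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Take a loading system, without $p_f$, so that all plans are infinite. The automaton $\Aa$ has the state $q_0$ and one state $q_m$ for each message $m$.
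\begin{itemize}
\item State $q_0$ loops on every instruction, without resetting. The loop has guard $x<1$ if the instruction starts in $p_0$, and no guard otherwise.
\item On a write of $m$ there is also a resetting transition from $q_0$ to $q_m$.
\item State $q_m$ loops, without resetting, on every instruction with guard $x\le1$, and on $\chk_m$ with guard $x=1$.
\end{itemize}
Let $V=\Ls(\Aa)$. No transition reads $\late$, so Lemma~\ref{lem:roles} applies.

On a non-Zeno word, every run that enters some $q_m$ eventually blocks. So a plan is in $V$ iff all its instructions from $p_0$ come before time $1$. Such a plan has finitely many of these instructions, and thus leaves $p_0$. For such a plan, the word $u\,(\chk_m,t)$ is in $V$ iff $m$ was written at time $t-1$. So the second condition of soundness says that all reads are justified.

By Lemma~\ref{lem:plans}, a sound plan exists iff the system has an infinite run that leaves $p_0$. Lemmas~\ref{lem:loading} and~\ref{lem:roles} give both claims.
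\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:logic}]
Take a system with a state $p_f$. Let $\Aa$ reach a final state on $\halt$, and also when $\chk_m$ comes exactly one unit after a guessed write of $m$. Let $V=\Lr(\Aa)$. A word of the arena ending with $\late$ contains neither $\halt$ nor a check, so it is outside $V$.

A plan is sound iff it ends with $\halt$ and all its reads are justified. By Lemma~\ref{lem:plans}, such a plan exists iff $p_f$ is reachable. Since $\FF$ is closed under complement, Theorem~\ref{thm:cs} and Lemma~\ref{lem:roles} show that both problems of Theorem~\ref{thm:main} are $\FF$-hard.

For Theorem~\ref{thm:logic}, let Adam be Prover. Give him one more action that is always enabled, has no effect on the arena, and is ignored by $\Aa$. It behaves like $\wait$, so the winner does not change. Write $\mathit{write}_m$ for the disjunction of the instructions that write $m$. An infinite non-Zeno word is in $\Lr(\Aa)$ iff it violates the response formula
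\[
  G\neg\halt\ \wedge\ \bigwedge_m G\bigl(\mathit{write}_m\to x.G(\chk_m\to x\ne1)\bigr).
\]
As shown in the proof of Theorem~\ref{thm:logic}, Eve therefore solves the synthesis problem for this formula iff she wins with the complement of $\Lr(\Aa)$.
\end{proof}

\section{Conclusions}

We have located the decidability border for timed games whose objective is a nondeterministic one-clock automaton. Reachability acceptance gives decidable games with no restriction on the controller, and safety acceptance already does not. The border is lower than with one player. A player can create any finite number of tokens within one time unit, and an opponent who checks the later use of these tokens turns this into a quantifier over the initial contents of a lossy channel.

Our theorems concern arbitrary strategies. Whether a winning strategy can be implemented by a timed automaton is a different question, studied in~\cite{CLP20,LLPP26}, and we have not addressed it. Our lower bound also relies on a punctual constraint. It would be useful to know the complexity of synthesis for response formulas without such constraints.

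\end{document}
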